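\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ao}{\mathcal A}
\newcommand{\Pe}{\mathcal P}
\newcommand{\Or}{\mathcal O}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\Hsv}{\Ho^{\sv}}
\newcommand{\dch}{\mathrm{dch}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\zetam}{\zeta^{\mathfrak m}}
\newcommand{\zsv}{\zeta^{\mathfrak m}_{\sv}}
\newcommand{\ser}{\langle\!\langle e_0,e_1\rangle\!\rangle}
\newcommand{\sg}{{}^{\sigma}\!}
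\newcommand{\To}{\longrightarrow}

\begin{document}
\title[Single-valued multiple zeta values and the real Frobenius]
{Single-valued multiple zeta values and the matrix of the real Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brown's structure theorem for the algebra of
single-valued motivic multiple zeta values. This algebra is generated by the
entries of one triangular matrix, and the theorem is read off from three
identities which that matrix satisfies.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
\cite{B}. The multiple zeta values
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}
\frac{1}{k_1^{n_1}\cdots k_r^{n_r}}\qquad (n_i\geq 1,\ n_r\geq 2)$$
arise on setting $z=1$ in a multiple polylogarithm. Each multiple polylogarithm
has a single-valued counterpart \cite{BSVMP}, and setting $z=1$ in the latter
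produces a real number $\zeta_{\sv}(n_1,\ldots,n_r)$. These numbers occur in
Feynman integrals \cite{Sch}, in closed string amplitudes \cite{St}, and in
cocycles on the graph complex \cite{BPP}.

\subsection{Contents}
Let $\Ho$ be the graded algebra of motivic multiple zeta values
$\zetam(n_1,\ldots,n_r)$. Brown lifted the numbers $\zeta_{\sv}(n_1,\ldots,n_r)$
to elements $\zsv(n_1,\ldots,n_r)$ of $\Ho$, and described the resulting
subalgebra $\Hsv\subset\Ho$. The definitions are recalled in \S\ref{sectMZV} and
\S\ref{sectdef}. By a \emph{Hoffman--Lyndon word} we mean a non-empty word in the
alphabet $\{2,3\}$, ordered by $3<2$, which lexicographically precedes all its
proper non-empty suffixes. Its weight is the sum of its letters.

\begin{thm}[Brown \cite{B}, Theorem 1.1]\label{main}\
\begin{enumerate}
\item[(i)] There is a canonical surjective homomorphism of graded algebras
$\sv:\Ho\to\Hsv$ with $\sv\,\zetam(n_1,\ldots,n_r)=\zsv(n_1,\ldots,n_r)$. Hence
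every relation between motivic multiple zeta values also holds for the $\zsv$.
In addition, $\zsv(2)=0$.
\item[(ii)] The elements $\zsv(\ell)$, where $\ell$ ranges over the
Hoffman--Lyndon words of odd weight, are algebraically independent and generate
$\Hsv$.
\item[(iii)] The subalgebra $\Hsv$ is stable under the motivic Galois group.
\end{enumerate}
\end{thm}

The proof goes as follows. Complex conjugation acts on paths in
$\Pro^1\backslash\{0,1,\infty\}$. Transported to the de Rham side, it becomes a
triangular matrix $\Phi$ indexed by words in two letters. The first column of
$\Phi$ consists of the $\zsv$, and all its entries lie in $\Hsv$. If $Z$ is the
vector of motivic multiple zeta values, and $g^*$ is the action on coefficients
of an element $g$ of the motivic Galois group, then
\begin{equation}\label{three}
\Phi(Z)=Z\ ,\qquad \Phi^2=1\ ,\qquad g^*\Phi=g\,\Phi\,g^{-1}\ .
\end{equation}
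The first identity shows that $\zsv\equiv 2\,\zetam$ modulo products in odd
weight. The second writes every $\zsv$ of positive even weight as a sum of
products of \emph{single-valued} elements of lower weight. The third gives (iii).
The homomorphism in (i) comes from rescaling the two letters by $t$, applying
$\Phi$, and putting $t=0$.

Section \ref{sectrem} states the results that we quote. These are the basic
properties of the motivic fundamental group \cite{DG}, and the theorem of
\cite{BMTZ} that the ordinary motivic multiple zeta values form a polynomial
algebra on the Hoffman--Lyndon elements. Both are quoted in \cite{B} as well, and
the second is needed only at the last step. No result of \cite{B} is used. Parts
(i) and (iii) are proved in \S\ref{sectPhi}, and part (ii) in \S\ref{sectgen},
where we also find generators for the kernel of $\sv$.

\subsection{Earlier work}
The proof in \cite{B} passes through the Hopf algebra $\Ao$ of unipotent de Rham
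multiple zeta values. It chooses a rational isomorphism between the Betti and de
Rham fiber functors, and uses it to decompose the ring of geometric periods and
to obtain a splitting $\Ho\cong\Ao\otimes\Q[\zetam(2)]$. It then shows that
$\Hsv$ injects into $\Ao$, and studies the image of a convolution product of two
endomorphisms of $\Ao$ (\cite{B}, \S\S2.6--2.10, 3.2, 4.6, 6.1, 6.2). None of
these steps is needed here. We make no choices, and the structure of $\Hsv$ is
computed inside $\Ho$ by multiplying a matrix with two vectors.

Several of the ingredients are due to others. Up to a sign twist and
conventions, $\Phi$ is the single-valued motivic period of \cite{B}, \S3.1. The
untwisted form is in \cite{BNotes}, \S4.1, and in Brown and Dupont \cite{BD},
\S2, who point out that it is an involution. Our proof of (iii) is the matrix
form of the conjugation formula of \cite{B}, \S3.1. The congruence
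$\zsv\equiv2\,\zetam$ is proved in $\Ao$ in \cite{B}, \S6.2, and the limit
$t\to 0$ is borrowed from \cite{BMTZ}, \S2.3. A related parity phenomenon is the
expansion of Deligne's associator in Lie elements of odd weight, due to Rossi and
Willwacher \cite{RW} (see also \cite{BPP}). The contribution of this note is to
derive the theorem directly from \eqref{three}, and in particular to use
$\Phi^2=1$ to eliminate the generators of even weight.

\subsubsection{Conventions}
Coefficient rings are commutative unitary $\Q$-algebras. For a word $w$ in
$e_0,e_1$, we write $|w|$ for its length and $S_w$ for its coefficient in a
series $S\in R\ser$. The empty word is $\emptyset$. Ring homomorphisms are
applied to series and to matrices one coefficient at a time. Section numbers in
\cite{B} refer to the arXiv version of September 2013.

\section{Reminders on the motivic fundamental group}\label{sectrem}

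The material of this section is standard. See \cite{DG}, \S\S2 and 5, and, for
our ordering of words, \cite{BDepth}, \S\S2 and 3.

\subsection{Mixed Tate motives and their periods}\label{sectMT}
Let $\omega_{dR}$ and $\omega_B$ be the de Rham and Betti fiber functors on the
category $\MT(\Z)$ of mixed Tate motives over $\Z$. The motivic Galois group is
$G=\mathrm{Aut}^{\otimes}(\omega_{dR})=U\rtimes\G_m$. Thus every $g\in G(R)$ can
be written $g=u\,\tau(t)$, where $u\in U(R)$, the map $\tau:\G_m\to G$ is given
by the grading, and $t\in R^\times$ is the scalar by which $g$ acts on $\Q(1)$.
Complex conjugation defines the real Frobenius
$F_\infty\in\mathrm{Aut}^{\otimes}(\omega_B)(\Q)$. It satisfies $F_\infty^2=1$
and acts on $\Q(1)$ by $-1$.

The ring of motivic periods $\Pe$ is the affine ring of the scheme
$\Isom^{\otimes}(\omega_B,\omega_{dR})$. Denote its tautological point by
$$c:\omega_B\otimes\Pe\overset{\sim}{\To}\omega_{dR}\otimes\Pe\ .$$
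Let $R$ be a $\Pe$-algebra and $g\in G(R)$. Then $gc$ is an $R$-point of the same
scheme, so there is a unique homomorphism of $\Q$-algebras
\begin{equation}\label{gstar}
g^*:\Pe\To R\qquad\hbox{such that}\qquad g^*c=g\,c\ .
\end{equation}
If $k$ is a $\Q$-algebra, $g\in G(k)$ and $R=k\otimes\Pe$, this is the Galois
action on $\Pe$ (of $g$ or of $g^{-1}$, according to convention). A subspace
$E\subset\Pe$ is stable under $G$ when $g^*E\subset k\otimes E$ for all such $k$
and $g$.

\subsection{The Ihara action}
Consider the motivic torsor of paths on $\Pro^1\backslash\{0,1,\infty\}$ from the
tangent vector $1$ at $0$ to the tangent vector $-1$ at $1$. The dual of its
affine ring is a pro-object $M$ of $\MT(\Z)$ with $\omega_{dR}(M)=\Q\ser$.
Therefore $G(R)$ acts on $R\ser$ by continuous $R$-linear maps. For series $A,S$
with $A_\emptyset=1$, put
$$A\circ S=S(e_0,Ae_1A^{-1})\,A\ .$$
If $u\in U(R)$, then $u(1)$ is group-like, and in particular has constant term
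$1$. The action of $G$ is given by
\begin{equation}\label{ihara}
\tau(t)(S)=S(te_0,te_1)\ ,\qquad u(S)=u(1)\circ S\ .
\end{equation}
The second formula is Ihara's (\cite{DG}, \S\S5.9--5.15; \cite{BDepth}, \S2.2).
It is often stated for group-like $S$, and extends to all $S$ because both sides
are linear and continuous.

The \emph{matrix} of $g\in G(R)$ is defined by $g(v)=\sum_w g_{w,v}\,w$, where
$v,w$ are words. By \eqref{ihara} it is triangular: $g_{w,v}=0$ if $|w|<|v|$.
All matrix products below are therefore given by finite sums.

\subsection{Motivic multiple zeta values}\label{sectMZV}
The straight path from $0$ to $1$ defines an element $\dch\in\omega_B(M)$. Since
the path is real, $F_\infty(\dch)=\dch$. The motivic Drinfeld associator is the
group-like series
$$Z=c(\dch)=\sum_w\zetam(w)\,w\ \in\ \Pe\ser\ ,$$
and $\Ho\subset\Pe$ is the algebra spanned by its coefficients. This agrees with
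the definition in \cite{BMTZ} (see \cite{BDepth}, \S3). A sequence
$(n_1,\ldots,n_r)$ stands for the word $e_1e_0^{n_1-1}\cdots e_1e_0^{n_r-1}$. By
\eqref{gstar},
\begin{equation}\label{gZ}
g^*Z=g(Z)\ .
\end{equation}
Taking $g=\tau(t)$ shows that $\Ho$ is graded, with $\zetam(w)$ in weight $|w|$.
One has $\zetam(\emptyset)=1$ and $\zetam(e_0)=\zetam(e_1)=0$, so $\Ho_0=\Q$ and
$\Ho_1=0$. The next result is not used until \S\ref{sectHL}.

\begin{thm}[\cite{BMTZ}, Theorem 8.1]\label{HL}
The algebra $\Ho$ is the polynomial ring over $\Q$ on the elements
$\zetam(\ell)$, where $\ell$ ranges over all Hoffman--Lyndon words.
\end{thm}

\section{The single-valued associator and the real Frobenius}\label{sectPhi}

\subsection{Single-valued motivic multiple zeta values}\label{sectdef}
Write $\sg S=S(-e_0,-e_1)$.

\begin{lem}\label{lemN}
For all series $A,S$ with $A_\emptyset=1$, and all words $w$,
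\begin{equation}\label{Nformula}
(A\circ\sg S)_w=(-1)^{|w|}S_w+\sum_{|v|<|w|}N_{w,v}(A)\,S_v\ ,
\end{equation}
where $N_{w,v}(A)$ is a universal polynomial over $\Z$ in the $A_x$,
$x\neq\emptyset$. It is homogeneous of weight $|w|-|v|$ if $A_x$ is given weight
$|x|$, and $N_{w,\emptyset}(A)=A_w$.
\end{lem}

\begin{proof}
By linearity we may assume that $S$ is a word $v$. Then $A\circ\sg v$ is
$(-1)^{|v|}$ times the product obtained from $v$ by inserting $A$ before each
$e_1$, $A^{-1}$ after each $e_1$, and $A$ at the end. The series $A$ and
$A^{-1}=\sum_{n\geq0}(1-A)^n$ have constant term $1$, and in both of them the
coefficient of a word $x$ is homogeneous of weight $|x|$. Expanding the product
gives \eqref{Nformula}. For $v=\emptyset$ the product is $A$.
\end{proof}

Following \cite{B}, \S6.1, consider the equation
\begin{equation}\label{Wdef}
W\circ\sg Z=Z
\end{equation}
for a series $W\in\Pe\ser$ with $W_\emptyset=1$. By the lemma, it says that for
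all $w\neq\emptyset$,
\begin{equation}\label{odd}
W_w=\big(1-(-1)^{|w|}\big)\,\zetam(w)-\sum_{0<|v|<|w|}N_{w,v}(W)\,\zetam(v)\ .
\end{equation}
The right-hand side involves only those $W_x$ with $|x|<|w|$. By induction on the
length, \eqref{Wdef} has a unique solution, and $W_w\in\Ho_{|w|}$.

\begin{defn}
Set $\zsv(w)=W_w$, and let $\Hsv$ be the graded subalgebra of $\Ho$ generated by
these elements.
\end{defn}

By uniqueness, these are the elements defined in \cite{B}. Since $\Ho_1=0$, the
case $|w|=2$ of \eqref{odd} gives $\zsv(2)=0$.

\subsection{The involution $\Phi$}
Define
$$\Phi=c\,F_\infty\,c^{-1}\ \in\ G(\Pe)\ .$$
The three identities \eqref{three} are immediate. The first holds because
$F_\infty$ fixes $\dch$, and the second because $F_\infty^2=1$. The third follows
from \eqref{gstar}, since $F_\infty$ is defined over $\Q$.

\begin{prop}\label{propPhi}
We have $\Phi(S)=W\circ\sg S$ for all $S$. In particular,
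$\Phi_{w,\emptyset}=\zsv(w)$, and every entry of the matrix of $\Phi$ lies in
$\Hsv$.
\end{prop}

\begin{proof}
Since $\Phi$ acts on $\Q(1)$ by $-1$, it equals $u\,\tau(-1)$ for some
$u\in U(\Pe)$. By \eqref{ihara}, $\Phi(S)=u(1)\circ\sg S$. The identity
$\Phi(Z)=Z$ now says that $u(1)$ solves \eqref{Wdef}, so $u(1)=W$. The assertions
about the entries follow from lemma \ref{lemN}.
\end{proof}

\subsection{The single-valued homomorphism}

\begin{prop}\label{propsv}
There is an algebra homomorphism $\sv:\Ho\to\Hsv$ such that
$\sv\,\zetam(w)=\zsv(w)$ for every word $w$.
\end{prop}

\begin{proof}
Let $R=\Pe[t,t^{-1}]$ and $g=\Phi\,\tau(t)\in G(R)$. By \eqref{gZ}, the
homomorphism $g^*:\Pe\to R$ satisfies
$$g^*\zetam(w)=\sum_{|v|\leq|w|}\Phi_{w,v}\,\zetam(v)\,t^{|v|}\ .$$
It therefore maps $\Ho$ into $\Pe[t]$. Composing with evaluation at $t=0$ gives a
homomorphism which sends $\zetam(w)$ to $\Phi_{w,\emptyset}=\zsv(w)$.
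\end{proof}

The map $\sv$ is graded and surjective, and so $\Hsv$ is spanned by the
$\zsv(w)$ as a vector space. This proves theorem \ref{main} (i).

\subsection{The Galois action}
Let $k$ be a $\Q$-algebra and $g\in G(k)$. The $(w,\emptyset)$ entry of the
identity $g^*\Phi=g\,\Phi\,g^{-1}$ is
$$g^*\zsv(w)=\sum_{|y|\leq|x|\leq|w|}
g_{w,x}\,(g^{-1})_{y,\emptyset}\otimes\Phi_{x,y}\ .$$
The right-hand side lies in $k\otimes\Hsv$ by proposition \ref{propPhi}. This
proves theorem \ref{main} (iii).

\section{Generators, relations and examples}\label{sectgen}

\subsection{Indecomposable elements}
By proposition \ref{propPhi}, the identity $\Phi^2=1$ applied to the series $1$
gives
\begin{equation}\label{WW}
W\circ\sg W=1\ .
\end{equation}
By lemma \ref{lemN}, this says that for all $w\neq\emptyset$,
\begin{equation}\label{even}
\big(1+(-1)^{|w|}\big)\,\zsv(w)=-\sum_{0<|v|<|w|}N_{w,v}(W)\,\zsv(v)\ .
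\end{equation}
For a graded algebra $B$ with $B_0=\Q$, let $I(B)=B_{>0}/B_{>0}^2$ be its space
of indecomposable elements.

\begin{prop}\label{propI}
The map $\sv$ induces an isomorphism from the odd weight part
$I(\Ho)^{\mathrm{odd}}$ of $I(\Ho)$ onto $I(\Hsv)$.
\end{prop}

\begin{proof}
Each term on the right of \eqref{even} is a product of two elements of
$\Hsv_{>0}$, so $I(\Hsv)$ vanishes in even weights. As $\sv$ is graded and
surjective, it maps $I(\Ho)^{\mathrm{odd}}$ onto $I(\Hsv)$. The sum in
\eqref{odd} lies in $\Ho_{>0}^2$, so the composite
$$I(\Ho)^{\mathrm{odd}}\overset{\sv}{\To}I(\Hsv)\To I(\Ho)\ ,$$
where the second map is induced by inclusion, is multiplication by $2$. Hence the
first map is also injective.
\end{proof}

\subsection{Hoffman--Lyndon generators}\label{sectHL}

\begin{proof}[Proof of theorem \ref{main} (ii)]
Let $\ell$ range over the Hoffman--Lyndon words of odd weight. By theorem
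\ref{HL}, the classes of the $\zetam(\ell)$ span $I(\Ho)^{\mathrm{odd}}$. By
proposition \ref{propI}, the classes of the $\zsv(\ell)$ span $I(\Hsv)$. By
induction on the weight, the $\zsv(\ell)$ therefore generate $\Hsv$.

Now view $\Ho$ as the polynomial ring of theorem \ref{HL}, and give each
generator degree $1$. By \eqref{odd},
$$\zsv(\ell)=2\,\zetam(\ell)+(\hbox{terms of degree}\geq2)\ .$$
Let $P$ be a non-zero polynomial over $\Q$ in variables indexed by the $\ell$,
and let $P_d$ be its non-zero homogeneous part of lowest degree $d$. The part of
degree $d$ of $P\big((\zsv(\ell))_\ell\big)$ is
$2^dP_d\big((\zetam(\ell))_\ell\big)$, which is non-zero. Thus the $\zsv(\ell)$
are algebraically independent.
\end{proof}

This completes the proof of theorem \ref{main}.

\begin{rem}
It matters that the products in \eqref{even} are taken in $\Hsv$. Knowing an
endomorphism modulo products in the ambient ring is not enough to find generators
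of its image. For example, if $x,y$ have weights $2,4$, then the endomorphism
$x\mapsto0$, $y\mapsto x^2$ of $\Q[x,y]$ vanishes on indecomposables, but its
image is $\Q[x^2]$. The passage from indecomposables to generators is left
implicit in \cite{B}, \S6.2, and \eqref{even} supplies it.
\end{rem}

\begin{rem}
Proposition \ref{propI} does not depend on theorem \ref{HL}. It shows that part
(ii) of theorem \ref{main} forces the $\zetam(\ell)$ of odd weight to be a basis
of $I(\Ho)^{\mathrm{odd}}$. Any proof of (ii) must therefore quote, or prove
again, this part of \cite{BMTZ}.
\end{rem}

\subsection{Relations}
Equation \eqref{WW} accounts for all the extra relations satisfied by the
single-valued elements.

\begin{cor}
The kernel of $\sv$ is the ideal $K\subset\Ho$ generated by the coefficients
$(Z\circ\sg Z)_w$, where $w$ is non-empty and of even length.
\end{cor}

\begin{proof}
The map $\sv$ sends $Z\circ\sg Z$ to $W\circ\sg W=1$, so it kills $K$. By lemma
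\ref{lemN}, the generator $(Z\circ\sg Z)_w$ is homogeneous and congruent to
$2\,\zetam(w)$ modulo $\Ho_{>0}^2$. Hence $I(\Ho/K)$ vanishes in even weights,
and $\Ho/K$ is generated by the Hoffman--Lyndon elements of odd weight. Their
images under $\sv$ are algebraically independent, so $\sv$ is injective on
$\Ho/K$.
\end{proof}

\subsection{Examples}
Let $S^{(r)}$ be the part of a series $S$ of degree $r$ in $e_1$. The series $Z$
and $W$ are group-like and have no linear terms. Hence $Z^{(0)}=W^{(0)}=1$, and
$W^{(1)}$ is a Lie series. Equation \eqref{Wdef} gives
$W^{(1)}=Z^{(1)}-\sg Z^{(1)}$, and so
$$\zsv(2n)=0\ ,\qquad \zsv(2n+1)=2\,\zetam(2n+1)\qquad(n\geq 1)\ .$$
Since $\sg W^{(1)}=-W^{(1)}$, the part of \eqref{WW} of degree two in $e_1$ is
$$W^{(2)}+\sg W^{(2)}=W^{(1)}W^{(1)}+D\,W^{(1)}\ ,$$
where $D$ is the derivation with $De_0=0$ and $De_1=[W^{(1)},e_1]$. Encode the
word $e_0^{a_0}e_1e_0^{a_1}\cdots e_1e_0^{a_r}$ by the monomial
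$x_0^{a_0}\cdots x_r^{a_r}$, as in \cite{BDepth}. Then $W^{(1)}$ becomes
$f(x_1-x_0)$, where $f(x)=2\sum_{n\geq1}\zetam(2n+1)\,x^{2n}$. Putting
$(x_0,x_1,x_2)=(0,x,y)$ in the previous equation, we find
$$2\sum_{m+n\ \mathrm{even}}\zsv(m,n)\,x^{m-1}y^{n-1}
=f(x)f(y)+f(y-x)\big(f(x)-f(y)\big)\ .$$
The coefficients of $x^4y^2$ and $x^2y^4$ give
$$\zsv(5,3)=14\,\zetam(3)\zetam(5)\ ,\qquad
\zsv(3,5)=-10\,\zetam(3)\zetam(5)\ .$$
The first of these agrees with the value recorded in \cite{B}, \S1.1.

\end{document}
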